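\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\def\PROB{{\mathbb P}}
\def\EXP{{\mathbb E}}
\def\IND{{\mathbb I}}
\def\T{{\cal T}}
\def\R{{\mathbb R}}
\def\bX{{\mathbf{X}}}
\def\bx{{\mathbf{x}}}
\newcommand{\KL}{\operatorname{KL}}

\begin{document}

\title{Tree density estimation: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs for the histogram-based tree density
estimate $f_n$ of Gy\"orfi, Kontorovich and Weiss. Let $f_T$ be the Chow-Liu
approximation of a density $f$ on $\R^d$ along a tree $T$, and let $T_n$ be the
selected tree. One deterministic inequality shows that $\int|f_n-f_{T_n}|\to0$
a.s.\ for every $f$, and that the expected error is $O(n^{-1/4})$ for Lipschitz
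$f$ with bounded support, however $T_n$ is chosen. The original consistency
theorem also asserts that $T_n$ is eventually optimal whenever the pairwise
mutual informations are finite. We show that this clause is false as stated. We
prove it for the original tree when the integer parts of the coordinates have
finite entropy, and with no added hypothesis when the tree is computed from the
arctangents of the data.
\end{abstract}

\begin{IEEEkeywords}
density estimation; Chow-Liu tree; mutual information; strong consistency;
bounded differences
\end{IEEEkeywords}

\section{Introduction}

A density that factorizes along a tree is determined by its bivariate marginals,
so estimating it is a two-dimensional problem whatever the ambient dimension.
\citet{ChLi68} showed how to find the best approximation of this kind to a
discrete distribution, and \citet{BaJo03} and \citet{Liu11} developed
nonparametric versions. \citet*{GKW} proposed a histogram version, for which they
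stated a consistency theorem without regularity conditions and a dimension-free
rate of convergence. This paper simplifies the proofs of these two theorems and
corrects one clause of the first.

\subsection*{Formal setup.}

Let $\bX=(X_1,\dots,X_d)$, $d\ge2$, have density $f$ with marginals $f_i$ and
$f_{i,j}$, and put $f_{i|j}=f_{i,j}/f_j$. Throughout, $0/0=0$, $0\log0=0$, and
$\|\cdot\|$ is the $L_1$ norm. Write $\T$ for the set of spanning trees on
$\{1,\dots,d\}$. If $T\in\T$ is rooted at $k$ and $j(i)$ is the parent of $i$,
the tree density is
\begin{align}
\label{tree}
f_T(\bx)=f_k(x_k)\prod_{i\ne k}f_{i|j(i)}(x_i\mid x_{j(i)})
=\prod_{i=1}^d f_i(x_i)\prod_{(i,j)\in T}\frac{f_{i,j}(x_i,x_j)}{f_i(x_i)f_j(x_j)} .
\end{align}
Let $\KL(f,g)=\int f\log(f/g)$, and let $\T_{\KL}$ be the set of trees minimizing
$\KL(f,f_T)$. When the mutual informations $I(X_i,X_j)=\KL(f_{i,j},f_if_j)$ are
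finite, taking logarithms in \eqref{tree} gives
\begin{align}
\label{weight}
\KL(f,f_T)=\KL\Big(f,\prod_i f_i\Big)-W(T),
\qquad W(T)=\sum_{(i,j)\in T}I(X_i,X_j).
\end{align}
Hence every maximizer of $W$ belongs to $\T_{\KL}$, even if the first term on the
right is infinite. The task is to find such a tree, and to estimate its tree
density, from $n$ independent copies of $\bX$.

Theorem~1 of \citet{GKW} makes two assertions about a tree $T_n$ and an estimate
$f_n$, both recalled below. If all $I(X_i,X_j)$ are finite and the bin widths
satisfy $h_n,h'_n\to0$, $nh_n^2/\log n\to\infty$ and $n{h'_n}^2\to\infty$, then
almost surely
\begin{align}
\label{claimL1}
&\|f_n-f_{T_n}\|\to0,\\
\label{claimT}
&T_n\in\T_{\KL}\quad\text{for all large }n.
\end{align}
Their proof obtains \eqref{claimT} from a quoted theorem on mutual information
estimation. It then derives \eqref{claimL1} from \eqref{claimT} and pointwise
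convergence, using Bernstein's inequality and a generalized Lebesgue density
theorem. Their Theorem~2, on the rate, has a separate proof. Besides a quoted
histogram rate, that proof needs a bound on $\PROB\{T_n\notin\T_{\KL}\}$, which
uses large deviation inequalities for the empirical divergence, a $\chi^2$ bound
and a second moment bound for the information density.

The tools used here have the following sources. The subadditivity of total
variation over a Bayesian network (Proposition~\ref{pTree}) was stated by
\citet{DaPa17} and proved by \citet{DiDaFe21}. A telescoping argument of the same
kind appears in \cite[Proposition~4]{GKW}, where it is applied only to an optimal
tree and only for the rate. The $L_1$ consistency of histograms
(Proposition~\ref{pHist}) is classical \cite{Ab76,DeGy85}, and the use of bounded
differences for the $L_1$ error follows \citet{De91}. \citet{AnKo01} applied
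bounded differences to plug-in entropy and mutual information.
Proposition~\ref{pInfo} combines their idea with a localized form of the bias
bound of \citet{Pa03} for finite partitions. All three propositions are proved in
full below.

\subsection*{Paper overview and main results.}

The simplification comes from separating estimation from identification. The
estimate $f_n$ is exactly the tree density \eqref{tree} of an ordinary histogram,
and the map $f\mapsto f_T$ is Lipschitz in the bivariate marginals for every $T$.
Thus the error is small for all trees at once. This gives \eqref{claimL1} and the
rate theorem together, under weaker hypotheses than in \cite{GKW}
(Theorems~\ref{Thm:L1}(a) and~\ref{Thm:rate}). Neither pointwise convergence nor
a bound on the identification error is needed.

Assertion \eqref{claimT} cannot be proved as stated: for every admissible
sequence $h'_n$ it fails for some density (Theorem~\ref{Thm:counter}). We prove
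it for $T_n$ under a weak tail condition. We also prove it under exactly the
original hypotheses for a tree $\widetilde T_n$ computed by the same algorithm
after a fixed change of scale (Theorem~\ref{Thm:L1}(b)). The main conclusion of
\cite{GKW}, that an optimal tree density can be estimated efficiently without
regularity conditions, therefore holds in full. Apart from textbook facts about
integration and convexity, the only result we quote is the bounded differences
inequality.

\section{Identifying an optimal spanning tree}

Cut $\R$ into consecutive half-open intervals of a common length, called bins.
Products of bins are called cells. For a pair $(X,Y)$ with distribution $\mu$ and
marginals $\mu_1,\mu_2$, let $\mu_n,\mu_{n,1},\mu_{n,2}$ be the corresponding
empirical distributions. With $A,B$ ranging over the bins of width $h'_n$, the
estimates of \cite{GKW} are
\begin{align}
\label{est}
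I_n(X,Y)=\sum_{A,B}\mu_n(A\times B)\log\frac{\mu_n(A\times B)}{\mu_{n,1}(A)\mu_{n,2}(B)},
\qquad
T_n\in\mathop{\rm arg\,max}_{T\in\T}\sum_{(i,j)\in T}I_n(X_i,X_j),
\end{align}
with ties broken by any fixed rule.

There are infinitely many bins, so the tails of $\bX$ matter. For $T_n$ we shall
assume
\begin{align}
\label{tail}
H(\lfloor X_i\rfloor)<\infty,\qquad i=1,\dots,d,
\end{align}
where $H$ is the Shannon entropy. This condition is familiar from entropy
estimation \cite{GyvdM87}. It holds whenever all $\EXP\log(1+|X_i|)$ are finite,
since $H(K)\le-\EXP\log r(K)$ for the distribution $r(k)\propto(1+|k|)^{-2}$ on
the integers.

To dispense with \eqref{tail}, define
\begin{align*}
\widetilde T_n\in\mathop{\rm arg\,max}_{T\in\T}\sum_{(i,j)\in T}I_n(\arctan X_i,\arctan X_j).
\end{align*}
This amounts to using a finite partition derived from a reference distribution,
here the Cauchy, in the spirit of \citet*{BGM92}.

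\section{Estimating a tree density}

Let $g_n$ be the $d$-dimensional histogram with bin width $h_n$. Its value on a
cell is the fraction of the sample in that cell divided by $h_n^d$. Apply
\eqref{tree} to the density $g_n$ and set
\begin{align*}
f_{n,T}=(g_n)_T,\qquad f_n=f_{n,T_n}.
\end{align*}
The marginals $g_{n,i}$ and $g_{n,i,j}$ of $g_n$ are the univariate and bivariate
histograms. So $f_n$ is the histogram of the root times the ratios
$g_{n,i,j(i)}/g_{n,j(i)}$, which is the estimate of \cite{GKW}. The histogram
$g_n$ itself is never computed.

\section{Consistency, rate and a counterexample}

We begin with consistency.

\begin{theorem}
\label{Thm:L1}
Let $f$ be any density on $\R^d$.
\begin{enumerate}
\item[(a)] If $h_n\to0$ and $nh_n^2\to\infty$, then
\begin{align*}
\max_{T\in\T}\|f_{n,T}-f_T\|\to0\quad\text{a.s.}
\end{align*}
In particular, $\|f_n-f_{T_n}\|\to0$ and
$\|f_{n,\widetilde T_n}-f_{\widetilde T_n}\|\to0$ a.s.
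\item[(b)] Suppose that all $I(X_i,X_j)$, $i\ne j$, are finite, $h'_n\to0$ and
$n{h'_n}^2\to\infty$. Then, almost surely, $\widetilde T_n\in\T_{\KL}$ for all
large $n$. Under \eqref{tail}, the same is true of $T_n$.
\end{enumerate}
\end{theorem}

The rate of convergence is also uniform over trees.

\begin{theorem}
\label{Thm:rate}
Suppose that $\bX\in[-R,R]^d$ a.s.\ and that each $f_{i,j}$ is $L$-Lipschitz for
the Euclidean norm. Then, for $h_n\le1$,
\begin{align*}
\EXP\Big\{\max_{T\in\T}\|f_{n,T}-f_T\|\Big\}
\le d(d-1)\bigg(\frac{2(R+1)}{\sqrt{nh_n^2}}+6L(R+1)^2h_n\bigg).
\end{align*}
\end{theorem}

For $h_n>1$ the error is at most $2\le2h_n$. Hence Theorem~\ref{Thm:rate}
contains \cite[Theorem~2]{GKW} and removes its two terms involving $h'_n$. The
choice $h_n=c_1n^{-1/4}$ gives $\EXP\|f_n-f_{T_n}\|=O(n^{-1/4})$, with a constant
depending only on $c_1,d,L,R$.

Finally, the tail condition on $T_n$ cannot be dropped.

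\begin{theorem}
\label{Thm:counter}
Let $h'_n\to0$ and $n{h'_n}^2\to\infty$. There is a density $f$ on $\R^3$, taking
only the values $0$ and $2$, for which all $I(X_i,X_j)$, $i\neq j$, are finite
and, almost surely, $T_n\notin\T_{\KL}$ for all large $n$.
\end{theorem}

\begin{remark}
The step that fails in \cite{GKW} is the statement, attributed there to
\cite{BGM92}, that $I_n(X,Y)\to I(X,Y)$ on uniform partitions of $\R$ as soon as
$I(X,Y)<\infty$. Our counterexample concerns the statement as quoted; we make no
claim about its formulation in \cite{BGM92}. \citet{DeGy21} found a comparable
tail obstruction for the Kozachenko-Leonenko entropy estimate.
\end{remark}

\section{Proof of Theorem \ref{Thm:L1}}

We use the bounded differences inequality \cite{McD89}: if $F$ is a function of
$n$ independent random variables, and replacing any one of them changes $F$ by at
most $c$, then
\begin{align}
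\label{McD}
\PROB\{|F-\EXP F|\ge t\}\le2\exp\big(-2t^2/(nc^2)\big),\qquad t>0.
\end{align}
Part (a) rests on the first two propositions below, and part (b) on the third.

\begin{prop}
\label{pTree}
For any densities $f,g$ on $\R^d$ and any $T\in\T$, the functions $f_T,g_T$ are
densities and
\begin{align*}
\|f_T-g_T\|\le2\sum_{(i,j)\in T}\|f_{i,j}-g_{i,j}\|.
\end{align*}
\end{prop}

\begin{proof}
Grow $T$ one leaf at a time from an edge at the root. We show that each subtree
$S$ so obtained satisfies the inequality, and that $f_S$ has the univariate
marginal $f_j$ at each vertex $j$ of $S$ (likewise for $g$). Both claims are
clear for one edge.

Let $S'$ be $S$ with a new leaf $i$ attached to $j$, so that
$f_{S'}=f_Sf_{i|j}$. Integrating out $x_i$ returns $f_S$ a.e., and the $(i,j)$
marginal is $f_jf_{i|j}=f_{i,j}$ a.e. This proves the claim about marginals.
Next,
\begin{align*}
f_{S'}-g_{S'}=(f_S-g_S)\,g_{i|j}+f_S\,(f_{i|j}-g_{i|j}).
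\end{align*}
Since $\int g_{i|j}\,dx_i\le1$, the first term has norm at most $\|f_S-g_S\|$.
The second has norm
\begin{align*}
\|f_j(f_{i|j}-g_{i|j})\|
=\|f_{i,j}-g_{i,j}+(g_j-f_j)g_{i|j}\|
\le\|f_{i,j}-g_{i,j}\|+\|f_j-g_j\|
\le2\|f_{i,j}-g_{i,j}\|,
\end{align*}
which completes the induction.
\end{proof}

\begin{prop}
\label{pHist}
Let $u$ be a density on $\R^2$ and $u_n$ its histogram estimate with bin width
$h=h(n)$. If $h\to0$ and $nh^2\to\infty$, then $\|u_n-u\|\to0$ a.s.
\end{prop}

\begin{proof}
Let $\mu$ be the distribution with density $u$, and let $\bar u=\EXP u_n$ be the
cellwise average of $u$. For each cell $C$, the quantity
$\EXP|\mu_n(C)-\mu(C)|$ is at most $\sqrt{\mu(C)/n}$ and at most $2\mu(C)$. Use
the first bound and the Cauchy-Schwarz inequality on the cells meeting
$[-R,R]^2$, of which there are at most $(2R/h+2)^2$, and the second bound on the
others. For every $R>0$ this gives
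\begin{align}
\label{hist}
\EXP\|u_n-u\|\le\|\bar u-u\|+\frac{2(R+h)}{\sqrt{nh^2}}
+2\mu\big(\R^2\setminus[-R,R]^2\big).
\end{align}
The first term tends to $0$ for continuous functions of compact support, and
hence for all $u\in L_1$, because averaging is a linear contraction of $L_1$.
Letting $n\to\infty$ and then $R\to\infty$ gives $\EXP\|u_n-u\|\to0$. Now apply
\eqref{McD} with $c=2/n$ and the Borel-Cantelli lemma.
\end{proof}

\begin{proof}[Proof of part (a)]
Proposition~\ref{pTree} with $g=g_n$ gives
\begin{align}
\label{key}
\max_{T\in\T}\|f_{n,T}-f_T\|\le2\sum_{i<j}\|g_{n,i,j}-f_{i,j}\|,
\end{align}
and the right side tends to $0$ a.s.\ by Proposition~\ref{pHist}.
\end{proof}

\begin{prop}
\label{pInfo}
Let $(X,Y)$ have a density $u$, and write $I=I(X,Y)$, $I_n=I_n(X,Y)$. For all
$t>0$,
\begin{align}
\label{conc}
\PROB\{|I_n-\EXP I_n|\ge t\}\le2\exp\Big(-\frac{2nt^2}{9\log^2(en)}\Big),
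\end{align}
so that $I_n-\EXP I_n\to0$ a.s. If moreover $I$, $H(\lfloor X\rfloor)$ and
$H(\lfloor Y\rfloor)$ are finite, $h'_n\to0$ and $n{h'_n}^2\to\infty$, then
$\EXP I_n\to I$.
\end{prop}

\begin{proof}
\emph{Concentration.} With $\psi(k)=k\log k$,
\begin{align*}
nI_n=\psi(n)+\sum_{A,B}\psi\big(n\mu_n(A\times B)\big)
-\sum_A\psi\big(n\mu_{n,1}(A)\big)-\sum_B\psi\big(n\mu_{n,2}(B)\big).
\end{align*}
In each sum, moving one observation raises at most one count by $1$ and lowers at
most one by $1$. As $0\le\psi(k+1)-\psi(k)\le\log(en)$ for integers $0\le k<n$,
inequality \eqref{McD} applies with $c=3\log(en)/n$.

\emph{Lower bound.} Let $u_n$ be the histogram of width $h'_n$, and let $w_n$ and
$w$ be the products of the marginals of $u_n$ and of $u$. Then
\begin{align*}
I_n=\int\phi(u_n,w_n),\qquad I=\int\phi(u,w),\qquad\phi(s,t)=s\log(s/t)-s+t,
\end{align*}
where $\phi:[0,\infty)^2\to[0,\infty]$ is lower semicontinuous. By
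Proposition~\ref{pHist}, on almost every sample path $u_n\to u$ in $L_1$, and so
$w_n\to w$ in $L_1$. On such a path, every subsequence has a further subsequence
along which both converge a.e. Fatou's lemma gives $\liminf I_n\ge I$ a.s., and
therefore $\liminf\EXP I_n\ge I$.

\emph{Upper bound.} Replacing $\mu_{n,1},\mu_{n,2}$ in \eqref{est} by
$\mu_1,\mu_2$ adds two KL-divergences, so it can only increase the sum. Let $Z$
be the first observation and $C=A\times B$ its cell. Then
$\EXP\{\mu_n(C)\mid Z\}\le\mu(C)+1/n$, so symmetry among the observations and
Jensen's inequality give
\begin{align}
\label{upper}
\EXP I_n\le\EXP\log\frac{\mu_n(C)}{\mu_1(A)\mu_2(B)}
\le\EXP\log\frac{\mu(C)}{\mu_1(A)\mu_2(B)}+\EXP\log\Big(1+\frac1{n\mu(C)}\Big).
\end{align}
The first term on the right is the mutual information of the binned pair, which
is at most $I$ by the log-sum inequality.

For the second term, let $Q$ range over the squares $[k,k+1)\times[l,l+1)$,
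$k,l\in\mathbb Z$, with $\mu(Q)>0$. Each meets at most $m_n=(1/h'_n+2)^2$ cells,
so
\begin{align*}
\EXP\Big\{\frac{\IND_{Z\in Q}}{\mu(C)}\Big\}
=\sum_{\text{cells }C'}\frac{\mu(C'\cap Q)}{\mu(C')}\le m_n .
\end{align*}
By Jensen's inequality given $Z\in Q$, the second term is at most
\begin{align*}
\sum_Q\mu(Q)\log\Big(1+\frac{m_n}{n\mu(Q)}\Big).
\end{align*}
This tends to $0$ by dominated convergence, because $m_n/n\to0$ and
$\sum_Q\mu(Q)\log(2/\mu(Q))\le\log2+H(\lfloor X\rfloor)+H(\lfloor Y\rfloor)<\infty$.
\end{proof}

\begin{proof}[Proof of part (b)]
First assume \eqref{tail}. As $\T$ is finite, there is an $\varepsilon>0$ such
that each tree not maximizing $W$ misses the maximum by more than
$2d\varepsilon$. If every $I_n(X_i,X_j)$ is within $\varepsilon$ of
$I(X_i,X_j)$, then $T_n$ maximizes $W$. By Proposition~\ref{pInfo}, for large $n$
all the biases are below $\varepsilon/2$, and so
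\begin{align}
\label{iderr}
\PROB\{T_n\text{ does not maximize }W\}
\le d^2\exp\Big(-\frac{n\varepsilon^2}{18\log^2(en)}\Big).
\end{align}
The Borel-Cantelli lemma and \eqref{weight} give the claim for $T_n$.

In general, the vector $(\arctan X_1,\dots,\arctan X_d)$ has a density and is
bounded, so it satisfies \eqref{tail}. It has the same weight function $W$ as
$\bX$, since the Jacobians cancel in $f_{i,j}/(f_if_j)$. Thus \eqref{iderr} holds
for $\widetilde T_n$, and the claim follows in the same way.
\end{proof}

\section{Proof of Theorem \ref{Thm:rate}}

Apply \eqref{hist}, which holds for every $n$ and $h$, to $u=f_{i,j}$ and
$h=h_n\le1$. Its last term is zero. Also $|\bar u-u|\le\sqrt2Lh_n$, and both
functions vanish outside $[-R-1,R+1]^2$, so $\|\bar u-u\|\le6L(R+1)^2h_n$. Taking
expectations in \eqref{key} finishes the proof. \qed

\begin{remark}
In Theorem~\ref{Thm:rate} the $f_i$ and $f_{i,j}$ are bounded with bounded
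support, so all $I(X_i,X_j)$ are finite and \eqref{tail} holds. For $h_n$ and
$h'_n$ of order $n^{-1/4}$, inequality \eqref{iderr} therefore gives the same
rate against an optimal tree:
\begin{align*}
\EXP\Big\{\min_{T^*\in\T_{\KL}}\|f_n-f_{T^*}\|\Big\}
\le\EXP\|f_n-f_{T_n}\|+2\PROB\{T_n\notin\T_{\KL}\}=O(n^{-1/4}).
\end{align*}
\end{remark}

\section{Proof of Theorem \ref{Thm:counter}}

Sparsely occupied bins inflate $I_n$, even for independent variables. The next
proposition quantifies this effect. We write $\log_+=\max\{\log,0\}$.

\begin{prop}
\label{pLower}
If $Y$ is uniform on $[0,1)$, then
\begin{align*}
\EXP I_n(X,Y)\ge\sum_A\mu_1(A)\log_+\frac1{(1+n\mu_1(A))(h'_n+1/n)} .
\end{align*}
\end{prop}

\begin{proof}
Fix a bin $A$, and let $S_A$ be the sum over $B$ in \eqref{est}. It equals
$\mu_{n,1}(A)$ times a KL-divergence, so $S_A\ge0$. Given that the first
observation falls in $A\times B$, we have $\mu_n(A\times B)\ge1/n$, while
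$\mu_{n,1}(A)$ and $\mu_{n,2}(B)$ have conditional means at most $\mu_1(A)+1/n$
and $h'_n+1/n$. Symmetry among the observations and Jensen's inequality, applied
to each logarithm separately, give
\begin{align*}
\EXP S_A\ge\mu_1(A)\log\frac{1/n}{(\mu_1(A)+1/n)(h'_n+1/n)} .
\end{align*}
Take the larger of the two lower bounds on $\EXP S_A$ and sum over $A$.
\end{proof}

We now construct $f$. Put $a_n=-\log(2h'_n+2/n)$, so that $a_n\to\infty$. Choose
$1=\delta_1>\delta_2>\cdots$ tending to $0$ so slowly that
$\delta_na_n\to\infty$. For each $k\ge1$ take $k$ intervals of length
$(\delta_k-\delta_{k+1})/k$, and place all these intervals on the line at mutual
distances greater than $1$. Their total length is $1$. Let $X_1$ be uniform on
their union. Independently, let $(X_2,X_3)$ be uniform on
$[0,\frac12)^2\cup[\frac12,1)^2$. Then $f$ takes only the values $0$ and $2$, the
variables $X_2$ and $X_3$ are uniform on $[0,1)$, and
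\begin{align*}
I(X_1,X_2)=I(X_1,X_3)=0,\qquad I(X_2,X_3)=\log2 .
\end{align*}
The two trees containing the edge $(2,3)$ satisfy $f_T=f$. The third tree,
$T^\circ=\{(1,2),(1,3)\}$, has $\KL(f,f_{T^\circ})=\log2$, so
$T^\circ\notin\T_{\KL}$.

For large $n$, a bin meets at most one of the intervals. The bins meeting an
interval with $k\ge n$ then have $X_1$-probability at most $1/n$ each, and
$\delta_n$ in total. Proposition~\ref{pLower} gives
\begin{align*}
\EXP I_n(X_1,X_j)\ge\delta_na_n\to\infty,\qquad j=2,3.
\end{align*}
By \eqref{conc}, both $I_n(X_1,X_2)$ and $I_n(X_1,X_3)$ tend to infinity a.s. On
the other hand, $I_n(X_2,X_3)\to\log2$ a.s.\ by Proposition~\ref{pInfo}. Hence,
almost surely, $T_n=T^\circ$ for all large $n$. \qed

\begin{remark}
Finite entropy is the weakest condition on the law of $\lfloor X_1\rfloor$ that
suffices for all admissible bin widths. Let $K$ have any law $(q_k)$ on the
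integers with infinite entropy. In the example above, take instead $X_1=K+U$,
with $U$ independent and uniform on $[0,\frac12)$. For $h'_n=\sqrt{t/n}$ with
$1\le t\le n/4$, Proposition~\ref{pLower} gives
\begin{align*}
\EXP I_n(X_1,X_j)\ge\sum_kq_k\log_+\frac1{2\sqrt{t/n}+4tq_k},\qquad j=2,3.
\end{align*}
For fixed $t$ the right side increases to infinity with $n$, by monotone
convergence. It therefore still diverges along some $t=t_n\to\infty$ with
$t_n=o(n)$, and again $T_n=T^\circ$ for all large $n$, almost surely.
\end{remark}

\begin{thebibliography}{99}

\bibitem[Abou-Jaoude(1976)]{Ab76}
S.~Abou-Jaoude.
Conditions n\'ecessaires et suffisantes de convergence $L_1$ en probabilit\'e de
l'histogramme pour une densit\'e.
\emph{Ann. Inst. H. Poincar\'e B}, 12:213--231, 1976.

\bibitem[Antos and Kontoyiannis(2001)]{AnKo01}
A.~Antos and I.~Kontoyiannis.
Convergence properties of functional estimates for discrete distributions.
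\emph{Random Structures \& Algorithms}, 19:163--193, 2001.

\bibitem[Bach and Jordan(2003)]{BaJo03}
F.~R. Bach and M.~I. Jordan.
Beyond independent components: trees and clusters.
\emph{J. Mach. Learn. Res.}, 4:1205--1233, 2003.

\bibitem[Barron et~al.(1992)Barron, Gy\"orfi, and van~der Meulen]{BGM92}
A.~R. Barron, L.~Gy\"orfi, and E.~C. van~der Meulen.
Distribution estimation consistent in total variation and in two types of
information divergence.
\emph{IEEE Trans. Inform. Theory}, 38:1437--1454, 1992.

\bibitem[Chow and Liu(1968)]{ChLi68}
C.~K. Chow and C.~N. Liu.
Approximating discrete probability distributions with dependence trees.
\emph{IEEE Trans. Inform. Theory}, 14:462--467, 1968.

\bibitem[Daskalakis and Pan(2017)]{DaPa17}
C.~Daskalakis and Q.~Pan.
Square Hellinger subadditivity for Bayesian networks and its applications to
identity testing.
In \emph{COLT}, 2017. arXiv:1612.03164.

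\bibitem[Devroye(1991)]{De91}
L.~Devroye.
Exponential inequalities in nonparametric estimation.
In \emph{Nonparametric Functional Estimation and Related Topics}, pages 31--44.
Kluwer, 1991.

\bibitem[Devroye and Gy\"orfi(1985)]{DeGy85}
L.~Devroye and L.~Gy\"orfi.
\emph{Nonparametric Density Estimation: The $L_1$ View}. Wiley, 1985.

\bibitem[Devroye and Gy\"orfi(2021)]{DeGy21}
L.~Devroye and L.~Gy\"orfi.
On the consistency of the Kozachenko-Leonenko entropy estimate.
arXiv:2102.12952, 2021.

\bibitem[Ding et~al.(2021)Ding, Daskalakis, and Feizi]{DiDaFe21}
M.~Ding, C.~Daskalakis, and S.~Feizi.
GANs with conditional independence graphs: on subadditivity of probability
divergences.
In \emph{AISTATS}, 2021. arXiv:2003.00652.

\bibitem[Gy\"orfi et~al.(2023)Gy\"orfi, Kontorovich, and Weiss]{GKW}
L.~Gy\"orfi, A.~Kontorovich, and R.~Weiss.
Tree density estimation.
\emph{IEEE Trans. Inform. Theory}, 69(2):1168--1176, 2023.
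Statements and numbering are cited from arXiv:2111.11971.

\bibitem[Gy\"orfi and van~der Meulen(1987)]{GyvdM87}
L.~Gy\"orfi and E.~C. van~der Meulen.
Density-free convergence properties of various estimators of entropy.
\emph{Comput. Statist. Data Anal.}, 5:425--436, 1987.

\bibitem[Liu et~al.(2011)Liu, Xu, Gu, Gupta, Lafferty, and Wasserman]{Liu11}
H.~Liu, M.~Xu, H.~Gu, A.~Gupta, J.~Lafferty, and L.~Wasserman.
Forest density estimation.
\emph{J. Mach. Learn. Res.}, 12:907--951, 2011.

\bibitem[McDiarmid(1989)]{McD89}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press,
1989.

\bibitem[Paninski(2003)]{Pa03}
L.~Paninski.
Estimation of entropy and mutual information.
\emph{Neural Computation}, 15:1191--1253, 2003.

\end{thebibliography}

\end{document}
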